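# Countably many flats are isolated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hruska and Kleiner characterized the CAT(0) spaces whose geometric isometry groups are hyperbolic relative to virtually abelian subgroups. We show that their isolation hypotheses follow from countability alone. A CAT(0) space with a geometric group action either has isolated flats or contains a continuum of pairwise non-parallel maximal flats. It has isolated flats as soon as the non-isolated part of its Tits boundary is separable. We also give a Tits boundary criterion that detects non-abelian peripheral subgroups. Finally, we extend the equivalence between isolated flats and relative hyperbolicity to spaces with convex geodesic bicombings, which covers Busemann spaces and Helly groups.

## 1. Introduction

Throughout, a group $\Gamma$ acts geometrically (properly, cocompactly and by isometries) on a proper geodesic space $X$ with base point $o$. Write $N_r(A)$ for the closed $r$-neighbourhood of $A$. Write $A\prec B$ if $A\subset N_r(B)$ for some $r$. Two sets $A,B$ *diverge* if $N_r(A)\cap N_r(B)$ is bounded for every $r$. "Countable" includes finite.

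In a CAT(0) space, a *$k$-flat* is an isometric copy of $\mathbb E^k$, $k\ge1$. A *flat* is a $k$-flat with $k\geq 2$. Two $k$-flats are *parallel* if their Hausdorff distance is finite. A flat $F$ is *maximal* if there is no flat $F'$ of larger dimension with $F\prec F'$. It is *periodic* if its stabilizer in $\Gamma$ acts cocompactly on it. The space has *isolated flats* if there are a locally finite $\Gamma$-invariant family of flats and a constant $D$ such that every flat lies in the $D$-neighbourhood of a member.

### Previous results

Hruska and Kleiner [HK, Theorem 1.2.1] proved that the following are equivalent for CAT(0) spaces:

- $X$ has isolated flats.
- Every component of the Tits boundary $\partial_TX$ is a point or a standard sphere.
- $X$ is hyperbolic relative to a family of flats.
- $\Gamma$ is hyperbolic relative to virtually abelian subgroups of rank at least two.

They also gave equivalent conditions on parallel sets of lines [HK, Theorem 1.2.3].

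With Hindawi, they proved relative hyperbolicity for invariant families of closed convex subsets of a CAT(0) space [HK, Theorem A.0.1], [HKe]. That theorem assumes that every flat is uniformly close to a member, and that coarse intersections of members are uniformly bounded.

Behrstock and Hagen [BeH] gave boundary criteria for cubulated groups to be hyperbolic relative to given subgroups. Islam and Zimmer [IZ] proved an analogue of the Hruska–Kleiner theorem in convex projective geometry. For spaces with convex bicombings, Descombes and Lang [DL2] proved the absolute case: $X$ is hyperbolic if and only if it contains no normed plane.

Periodicity of flats cannot be taken for granted. Martelli [Ma] has constructed a non-hyperbolic CAT(0) group containing no $\mathbb Z^2$.

### New results

**Theorem A.** *If $X$ is CAT(0), the following are equivalent.*

- **(a)** *$X$ has isolated flats. Equivalently, $\Gamma$ is hyperbolic relative to virtually abelian subgroups of rank at least two.*
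- **(b)** *$X$ has fewer than $2^{\aleph_0}$ parallel classes of maximal flats.*
- **(c)** *Every 2-flat lies in a finite neighbourhood of a periodic flat.*
- **(d)** *The set of non-isolated points of $\partial_TX$ is separable.*

The new content is that each of (b), (c) and (d) implies (a). The geometric conditions in [HK] either require local finiteness or restrict how flats meet. Conditions (b)–(d) do neither. For example, the product of a tripod and a line has three maximal flats and a compact Tits boundary. By Theorem A, a single copy of this product in $X$ forces a continuum of non-parallel maximal flats.

Call a component of $\partial_TX$ *nontrivial* if it has more than one point. The next theorem recovers peripheral subgroups from the boundary, with no subgroups or convex subspaces given in advance. Peripheral families are finite families of infinite, finitely generated subgroups. We allow the empty family and the family $\{\Gamma\}$.

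**Theorem B.** *If $X$ is CAT(0), the following are equivalent.*

1. *$\partial_TX$ has countably many nontrivial components, and each is closed in the cone topology.*
2. *$\Gamma$ is hyperbolic relative to subgroups whose limit sets are connected in $\partial_TX$.*

*Under (1), the nontrivial components form finitely many orbits, each component is the limit set of its stabilizer, and stabilizers of orbit representatives form a peripheral family.*

Components of finite diameter are always closed (Lemma 2.4). If $\partial_TX$ is disconnected, the peripheral subgroups in Theorem B are proper.

For the last results we drop the CAT(0) hypothesis. A *convex bicombing* is a choice of constant speed geodesics $\sigma_{xy}\colon[0,1]\to X$ from $x$ to $y$, closed under reversal and under passing to subsegments, such that

$$d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y').\tag{1}$$

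This is a consistent bicombing in the sense of [DL2]. We always assume that it is $\Gamma$-equivariant. CAT(0) spaces and Busemann spaces have one, and every Helly group acts geometrically on a space with one [CCG, DL1].

Write $[x,y]$ for the image of $\sigma_{xy}$. A set $Q$ is *$q$-quasiconvex* if $[x,y]\subset N_q(Q)$ for all $x,y\in Q$. A *normed plane* is an isometric copy of a two-dimensional normed space.

**Theorem C.** *Suppose $X$ has a convex bicombing, and let $H_1,\dots,H_m\le\Gamma$ be infinite and finitely generated. Then $\Gamma$ is hyperbolic relative to $H_1,\dots,H_m$ if and only if:*

1. *each orbit $H_jo$ is quasiconvex;*
2. *$gH_jg^{-1}\cap H_l$ is finite unless $j=l$ and $g\in H_j$; and*
3. *every normed plane lies in a finite neighbourhood of some $gH_jo$.*

No uniformity is required in (3), so this strengthens the criterion of [HKe] even for CAT(0) spaces.

**Corollary D.** *Suppose $X$ has a convex bicombing. Then $\Gamma$ is hyperbolic relative to virtually abelian subgroups of rank at least two if and only if there is a countable $\Gamma$-invariant family of pairwise divergent sets such that:*

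- *each member is at finite Hausdorff distance from an isometrically embedded normed space of dimension at least two; and*
- *every normed plane lies in a finite neighbourhood of a member.*

Section 3 proves Theorem A. Sections 4–6 prove the other results and do not depend on Section 3. Our use of countability is inspired by the Cantor–Bendixson analysis of tiling spaces in [BDJ].

## 2. Preliminaries

To *recentre* a sequence of pointed isometric embeddings means to compose them with elements of $\Gamma$ that bring the base points into a fixed compact set, and then pass to a locally uniformly convergent subsequence.

### Families of subsets

A family $(Q_i)$ indexed by a $\Gamma$-set is *equivariant* if $gQ_i=Q_{gi}$. It is *locally finite* if each bounded set meets $Q_i$ for only finitely many $i$. Let $\Gamma_i$ be the stabilizer of $i$. The next two lemmas are standard; compare [HK, Lemma 3.1.2] and [Ru].

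**Lemma 2.1.** *Let $(Q_i)$ be equivariant and locally finite. The indices with $Q_i\neq\emptyset$ form finitely many orbits, and each such $Q_i$ is at finite Hausdorff distance from $\Gamma_io$. If the members pairwise diverge, there is a function $\kappa\ge0$ with*

$$\operatorname{diam}\big(N_r(Q_i)\cap N_r(Q_j)\big)\le\kappa(r)\qquad(i\ne j).$$

*Proof.* Let $B$ be a ball whose translates cover $X$. If $gB$ meets $Q_i$, then $g^{-1}i$ is one of the finitely many indices whose sets meet $B$. So there are finitely many orbits. For fixed $i$, these $g$ lie in finitely many cosets $\Gamma_ig$, which gives $Q_i\prec\Gamma_io$. The reverse containment is clear. Finally, the pairs $(i,j)$ with $N_r(Q_i)\cap N_r(Q_j)\neq\emptyset$ also form finitely many orbits. ∎

**Lemma 2.2.**

1. *For $H,H'\le\Gamma$, we have $N_r(Ho)\cap N_r(H'o)\prec(H\cap H')o$.*
2. *For a finite set $T\subset\Gamma$ with centralizer $Z(T)$, we have $\{x: d(x,tx)\le r\text{ for all }t\in T\}\prec Z(T)o$.*

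*Proof.* (1) If $d(ho,h'o)\le2r$, then $h^{-1}h'$ takes finitely many values. Two pairs $(h,h')$ and $(h_0,h_0')$ with the same value satisfy $hh_0^{-1}=h'h_0'^{-1}\in H\cap H'$.

(2) For $x$ in the set, choose $g$ with $d(x,go)$ uniformly bounded. The tuple $(g^{-1}tg)_{t\in T}$ takes finitely many values. Two elements $g,g_0$ with the same tuple satisfy $gg_0^{-1}\in Z(T)$. ∎

### CAT(0) spaces

We use the following facts about a proper CAT(0) space $Y$; see [BH, II.2, II.7, II.9].

- Distance to a closed convex set is a convex function. If $S$ is a $k$-flat, $F$ is an $m$-flat and $S\prec F$, then $S$ and its projection to $F$ are parallel. They bound a slab $S\times[0,d]$ on which the distance to $F$ is the second coordinate.
- The union of the parallels of $S$ is a closed convex set that splits as $P(S)=S\times Y_S$. Isometries sending $S$ to a parallel preserve this splitting. If $Y_S$ is bounded, we call the parallel through its circumcentre *central*.
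- A periodic flat $F$ admits a free abelian subgroup of $\Gamma$ acting on $F$ as a lattice of translations, by Bieberbach's theorem.
- For rays $c,c'$ from one point to $\xi,\xi'\in\partial Y$, the convex function $d(c(t),c'(t))$ has asymptotic slope $2\sin(\angle(\xi,\xi')/2)$. In particular, $\angle$ is unchanged on passing to a closed convex subspace.
- The angle $\angle$ is lower semicontinuous in the cone topology. If $x_n\to\xi$ and $x_n'\to\xi'$, the comparison angles at a fixed point $y$ satisfy $\liminf\tilde\angle_y(x_n,x_n')\ge\angle(\xi,\xi')$.
- Boundary points at angle less than $\pi$ are joined by a Tits geodesic. Points in different components of $\partial_TY$ are joined by a line in $Y$.

Convergence of boundary points refers to the cone topology. The words "component" and "isolated" refer to the Tits topology.

**Lemma 2.3.** *Fix $y\in Y$. Suppose that $m_n\in Y$ converge to $\mu\in\partial Y$, and that $z_n\in Y\cup\partial Y$ converge to $\zeta$. Suppose that for each $n$, either $z_n=m_n$ or $\angle_{m_n}(y,z_n)\ge\pi/2$. Then $\zeta\in\partial Y$ and $\angle(\mu,\zeta)\le\pi/2$.*

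*Proof.* Replace each ideal $z_n$ by a distant point of $[m_n,z_n)$, without changing the limit. Triangle comparison gives $d(y,z_n)\ge d(y,m_n)$ and $\tilde\angle_y(m_n,z_n)\le\pi/2$. ∎

The next proof uses a simple case of $\pi$-convergence [PS].

**Lemma 2.4.** *In the cone topology, each component of $\partial_TY$ is $\sigma$-compact, and it is compact if its Tits diameter is finite. If $Y$ has a cocompact isometry group and $\partial_TY$ has countably many components, then it has at most two.*

*Proof.* The relation $\angle\le\pi/2$ is compact in $\partial Y\times\partial Y$. So the set of points reachable from a given point in $n$ such steps is compact. This proves the first assertion.

For the second, assume $\partial Y\neq\emptyset$. By Baire's theorem, some component contains a nonempty cone-open set $U$. Choose isometries $g_n$ with $g_ny\to\alpha\in U$ and $g_n^{-1}y\to\beta\in\partial Y$.

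Let $\zeta$ lie outside the component of $\beta$, and let $m_n$ be the point of the ray $[g_n^{-1}y,\zeta)$ nearest to $y$. The sequence $m_n$ is bounded. Otherwise Lemma 2.3 would give a point within $\pi/2$ of both $\beta$ and $\zeta$. Thus the rays $[y,g_n\zeta)$ pass within bounded distance of $g_ny$, and so $g_n\zeta\to\alpha$.

Any two points outside the component of $\beta$ are therefore moved into $U$ by a common isometry. Hence they lie in one component. ∎

**Lemma 2.5.** *Let $X$ be CAT(0), and let $\mathbb E^k\times Y\subset X$ be a closed convex product, with $k\ge0$. Let $c$ be a ray in $Y$ whose endpoint $\xi$ is not isolated in $\partial_TY$. Recentre the half-space $\mathbb E^k\times c$ at points $(u_n,c(t_n))$ with $t_n\to\infty$. Then the limiting $(k+1)$-flat has parallels at arbitrarily large distance.*

*Proof.* Fix $r>0$. Let $(\xi_s)_{s\in[0,1]}$ be a nonconstant Tits geodesic in $\partial_TY$ with $\xi_0=\xi$. Let $c_s$ be the ray from $c(0)$ to $\xi_s$.

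For large $n$, continuity gives $s_n$ with $d(c(t_n),c_{s_n}(t_n))=r$. Any limit $s$ of the $s_n$ satisfies $d(c(t),c_s(t))\le r$ for all $t$. Hence $s_n\to0$, and the Lipschitz constants of $t\mapsto d(c(t),c_{s_n}(t))$ tend to zero. Also,

$$d(c(t_n),c_{s_n}(t_n+t))\ge\max(|t|,\,r-|t|)\ge r/2.$$

Recentre $\mathbb E^k\times c_{s_n}$ at $(u_n,c_{s_n}(t_n))$, using the same group elements. The limit is a parallel at distance at least $r/2$. ∎

## 3. Proof of Theorem A

In this section $X$ is CAT(0). Let $\Phi_m$ be the space of isometric embeddings $\mathbb E^m\to X$, with the topology of locally uniform convergence. It is locally compact and second countable, and $f\mapsto f(0)$ is proper. We often identify $f$ with its image.

Call an $m$-flat $F$, with $m\ge k$, *$k$-thin* if there is a constant $D$ such that every $k$-flat $S\prec F$ lies in $N_D(F)$. Every higher-dimensional flat $F'\prec F$ then also lies in $N_D(F)$.

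The first lemma uses the inscribed ball argument of [HK, §5.1].

**Lemma 3.1.** *If $F$ is periodic and $k$-thin, then $U_F=\{f\in\Phi_{k+1}:f\prec F\}$ is open.*

*Proof.* Let $D$ be a thinness constant, and suppose that $f_n\notin U_F$ converge to $f\in U_F$. The set $\{v:d(f_n(v),F)\le D+1\}$ is a proper closed subset of $\mathbb E^{k+1}$. The largest ball about $0$ inside it has radius tending to infinity. The boundary of that ball contains a point $v_n$ with $d(f_n(v_n),F)=D+1$.

Recentre at $v_n$ using the stabilizer of $F$. The balls subconverge to a half-space in $N_{D+1}(F)$. Its boundary is a $k$-flat containing a point at distance $D+1$ from $F$. This contradicts the choice of $D$. ∎

**Lemma 3.2.** *Let $\mathcal F$ be a locally finite invariant family of pairwise non-parallel $m$-thin flats. For every $r$ there is $\rho$ such that no Euclidean $m$-ball of radius $\rho$ lies in the $r$-neighbourhoods of two members.*

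*Proof.* Otherwise, recentring and local finiteness give distinct $F,F'\in\mathcal F$ and an $m$-flat $S$ with $S\prec F$ and $S\prec F'$. Then $F'$ is a union of parallels of $S$, so $F'\prec F$ by thinness. Symmetrically $F\prec F'$, a contradiction. ∎

We use this as follows. Suppose that the $m$-balls of radius $\rho+1$ about the points of a connected set all lie in one Euclidean $m$-dimensional region, and each lies in the $r$-neighbourhood of some member. Balls with nearby centres share a ball of radius $\rho$, so the member is the same for all of them.

**Proposition 3.3.** *Suppose that $X$ has countably many parallel classes of maximal flats, or that $X$ satisfies* (d). *Then the following holds for every $k\ge1$.*

$(I_k)$ *There are a locally finite invariant family $\mathcal F$ of pairwise non-parallel flats of dimension greater than $k$, and a constant $D$, such that for every $k$-flat $S$:*

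- (i) *if $S$ has a parallel at distance at least $D$, then $S\prec F$ for some $F\in\mathcal F$;*
- (ii) *if $S\prec F\in\mathcal F$, then $S\subset N_D(F)$.*

*Proof.* Properness and cocompactness bound the dimensions of flats. So $(I_k)$ holds for large $k$, with $\mathcal F=\emptyset$. Let $k\geq1$, and assume $(I_{k+1})$ with family $\mathcal F$ and constant $D$. We prove $(I_k)$ in three steps.

### Step 1. Every periodic $(k+1)$-thin flat is $k$-thin.

Let $F$ be such a flat, with thinness constant $D_F$. Let $A\le\Gamma$ act on $F$ as a lattice of translations.

Suppose $F$ is not $k$-thin. Then there are arbitrarily wide slabs orthogonal to $F$ along $k$-flats. Translating by $A$ and taking a limit gives a $k$-flat $S\subset F$ and a half-space $S\times[0,\infty)$ on which the distance to $F$ is the second coordinate.

Take the base point $o$ in $S$. Write $P(S)=S\times Y$, identifying $Y$ with the fibre through $o$. Then $F=S\times E$, where $E\subset Y$ is Euclidean of dimension at least one. There is a ray $c$ in $Y$ with

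$$c(0)=o,\qquad d(c(t),F)=t.\tag{2}$$

Let $\xi\in\partial Y\setminus\partial E$ be its endpoint.

The group $A$ preserves the splitting of $P(S)$. It acts on $Y$, and the action on $E$ is cocompact. Moreover,

$$\text{every line }\ell\subset Y\text{ with }\ell\prec E\text{ lies in }N_{D_F}(E),\tag{3}$$

because $S\times\ell\prec F$ is a $(k+1)$-flat.

**Claim 1.** *$\partial E$ is a union of components of $\partial_TY$.*

We argue as in [HK, Lemma 2.3.1]. Otherwise there are $\eta_n\in\partial Y\setminus\partial E$ with $\angle(\eta_n,\partial E)\to0$. Along $[o,\eta_n)$ the distance to $E$ is convex and unbounded, and its Lipschitz constant tends to zero. Use $A$ to recentre at the point where this distance equals $D_F+1$. The limit is a line at constant distance $D_F+1$ from $E$, contradicting (3).

**Claim 2.** *Every subset of $\partial Y\setminus\partial E$ whose points are pairwise at angle $\pi$ is countable.*

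Since $k\ge1$, no point of $\partial Y$ is isolated in $\partial_TX$. So the claim follows from (d).

Suppose instead that there are countably many classes of maximal flats. Fix $\eta\in\partial E$. By Claim 1, each $\zeta\in\partial Y\setminus\partial E$ is joined to $\eta$ by a line $\ell_\zeta\subset Y$.

The flat $S\times\ell_\zeta$ is maximal. Indeed, a flat of larger dimension that coarsely contains it is a union of parallels of $S$. It therefore equals $S\times E'$, with $\dim E'\ge2$ and $\eta,\zeta\in\partial E'$, contradicting Claim 1. Distinct points $\zeta$ give non-parallel flats. Hence $\partial Y\setminus\partial E$ is countable.

**Claim 3.** *There is a subgroup $B\le A$ such that $S\prec Bo$ and each element of $B$ has bounded displacement along $c$.*

*First suppose that $\xi$ is isolated in $\partial_TY$.* Let $G$ be the locally compact group $\operatorname{Isom}(Y)$. The orbit $G\xi$ consists of isolated points. These are pairwise at angle $\pi$, and at most two lie in $\partial E$. So $G\xi$ is countable by Claim 2. The stabilizer $G_\xi$ is closed and has countable index, so it is open by Baire's theorem.

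Let $B\le A$ be the preimage of $G_\xi$. Its elements have bounded displacement along $c$. Choose $r$ with $F\subset N_r(Ao)$, and put

$$\Sigma=\{a\in A:d(ao,S)\le r\}.$$

Acting on $Y$, the elements of $\Sigma$ move $o$ by at most $r$. Their images in $G$ therefore lie in a compact set, which meets finitely many cosets of $G_\xi$. Thus $\Sigma$ meets finitely many cosets of $B$. Since $A$ is abelian, $S\subset N_r(\Sigma o)\prec Bo$.

*Now suppose that $\xi$ is not isolated.* By Lemma 2.5 and $(I_{k+1})$, each limit obtained by recentring $S\times c$ at points $(u_n,c(t_n))$, with $t_n\to\infty$, lies in the $D$-neighbourhood of a member of $\mathcal F$.

Consequently, for each $\rho$ there is $t_0$ such that, for all $u\in S$ and $t\ge t_0$, the $\rho$-ball of $S\times c$ about $(u,c(t))$ lies in the $(D+1)$-neighbourhood of a member. By Lemma 3.2, for large $\rho$ this is a single member $F'$. So $S\times c\prec F'$.

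The flat $F'$ is periodic by Lemma 2.1. Let $A'$ act on it as a lattice of translations, and put $B=A\cap A'$. Lemma 2.2(1) gives $S\prec Bo$. Elements of $A'$ have bounded displacement on every finite neighbourhood of $F'$, and hence along $c$. This proves Claim 3.

**End of Step 1.** Let $S_B$ be the affine hull of $Bo$ in $F$. It contains $S$. Let $\operatorname{Min}(B)$ be the set of points at which every element of $B$ attains its minimal displacement.

By the Flat Torus Theorem [BH, II.7.1], $\operatorname{Min}(B)$ is a closed convex product $S_B\times Y'$, and the centralizer $Z(B)$ preserves it and its splitting. It contains $F$. Applying Lemma 2.2(2) to generators of $B$ gives

$$\operatorname{Min}(B)\cup c\;\prec\; Z(B)o\;\subset\;\operatorname{Min}(B).$$

If $\dim S_B>k$, then $(k+1)$-thinness gives $\operatorname{Min}(B)\prec F$. Then $c\prec F$, contradicting (2).

Hence $S_B=S$. So $E\subset Y'\subset Y$, we have $\xi\in\partial Y'$, and $Z(B)$ acts cocompactly on $Y'$. By Claims 1 and 2, $\partial_TY'$ has countably many components, and $\partial E$ is a union of some of them. By Lemma 2.4 there are at most two. Since $\xi\notin\partial E$, the set $\partial E$ is a single component.

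A subgroup $Z_0\le Z(B)$ of index at most two therefore preserves $\partial E$. For $g\in Z_0$, every line in $gE$ has both ends in $\partial E$, so it lies in $N_{D_F}(E)$ by (3). Since $Z_0$ acts cocompactly on $Y'$, we get $Y'\prec E$. This contradicts (2) and completes Step 1.

### Step 2. Every $(k+1)$-flat lies in a finite neighbourhood of a periodic $k$-thin flat.

Let $K\subset\Phi_{k+1}$ be the set of exceptions. It is closed by Lemma 3.1. It is invariant under $\Gamma$ and under translations of $\mathbb E^{k+1}$.

The members of $\mathcal F$ are periodic, and they are $k$-thin by Step 1. So $(I_{k+1})$ gives

$$\text{no element of }K\text{ has a parallel at distance}\ge D.\tag{4}$$

In particular, the elements of $K$ are maximal flats.

We claim that $K$ contains countably many parallel classes. This needs proof only under (d). Let $Z$ be the set of non-isolated points of $\partial_TX$, with the metric $\angle$. Each $f\in K$ determines a point $(f(0),\partial f)$ of $X\times C(\mathbb S^k,Z)$. With the uniform metric on the second factor, this space is separable.

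If there were uncountably many classes, there would thus be $f,f_n\in K$, with $f_n$ not parallel to $f$, such that $f_n(0)\to f(0)$ and $\partial f_n\to\partial f$ uniformly. The convex functions $e_n(v)=d(f_n(v),\operatorname{im}f)$ then satisfy

$$0\le e_n(v)\le\delta_n(1+|v|),\qquad\delta_n\to0.$$

Convexity makes $e_n$ a $\delta_n$-Lipschitz function. It is unbounded because $f_n$ is not parallel to $f$. For large $n$, choose $v_n$ with $e_n(v_n)=D+1$. Using the same group elements, recentre $f_n$ at $v_n$ and $f$ at the point nearest to $f_n(v_n)$. The limit is an element of $K$ with a parallel at distance $D+1$. This contradicts (4) and proves the claim.

Suppose $K\ne\emptyset$. By cocompactness and Zorn's lemma, $K$ contains a minimal nonempty closed invariant set $K_0$. By (4), each parallel class is closed in $K_0$. By Baire's theorem, some class has interior in $K_0$. The union of the interiors of the classes is invariant, so by minimality it equals $K_0$. Thus every class is open in $K_0$.

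It follows that only finitely many classes in $K_0$ have a member meeting a given ball. Apply Lemma 2.1 to the unions of the flats in each class. For $f\in K_0$, it shows that the stabilizer of the class of $f$ acts cocompactly on $P(f)$, and hence on the central parallel $F$ of $f$.

By (4), $F$ is $(k+1)$-thin. By Step 1 it is $k$-thin. But $f\prec F$, contradicting $f\in K$.

### Step 3. Construction of the family.

The parallels of a periodic $k$-thin flat of dimension greater than $k$ lie within bounded distance of it. Its central parallel is again periodic and $k$-thin. Let $\mathcal F'$ be the invariant family of all these central flats.

Distinct members are not parallel. As in Lemma 3.2, they therefore do not coarsely contain a common $k$-flat. By Step 2 and Lemma 3.1, the sets $U_F$, for $F\in\mathcal F'$, partition $\Phi_{k+1}$ into open sets. A compact set meets only finitely many of them, so $\mathcal F'$ is locally finite.

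By Lemma 2.1, $\mathcal F'$ has finitely many orbits. Its members thus have a common thinness constant $D'$. This gives (ii), and shows that every $(k+1)$-flat lies in the $D'$-neighbourhood of a member.

Take $\rho$ from Lemma 3.2, with $m=k+1$ and $r=D'+1$. By recentring, there is $\rho'\ge\rho+1$ with the following property: in each Euclidean $(k+1)$-ball of radius $\rho'$ in $X$, the concentric ball of radius $\rho+1$ lies in the $(D'+1)$-neighbourhood of a member.

Suppose a $k$-flat $S$ has a parallel at distance at least $2\rho'$. Apply this property along the middle $k$-flat of the slab between them. Lemma 3.2 shows that $S\prec F$ for a single $F\in\mathcal F'$. So $(I_k)$ holds with constant $\max(D',2\rho')$. ∎

### Proof of Theorem A

**(a) implies (c) and (d).** The locally finite family is countable, and its members are periodic by Lemma 2.1. Their boundary spheres are the nontrivial components of $\partial_TX$ [HK, Theorem 5.2.5].

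**(c) implies (b).** Each periodic flat is at finite Hausdorff distance from an orbit of a finitely generated subgroup. So the periodic flats fall into countably many parallel classes. Choose representatives $F_1,F_2,\dots$

Let $F$ be a maximal flat, with a chosen origin. The Grassmannian of 2-planes through that origin is covered by the closed sets $\{\Pi:\Pi\subset N_n(F_j)\}$. By Baire's theorem one of these sets has interior, so its planes span $F$. Since $N_n(F_j)$ is convex, it contains $F$. By maximality, $F$ is parallel to $F_j$.

**(b) or (d) implies (a).** The non-maximal flats form a $\sigma$-compact subset of $\Phi_m$, namely the projection of

$$\bigcup_n\{(f,f')\in\Phi_m\times\Phi_{m+1}:f\subset N_n(f')\}.$$

So the maximal $m$-flats form a Polish space, on which parallelism is an $F_\sigma$ equivalence relation. By Silver's theorem [Sil], a Borel equivalence relation on a Polish space has either countably many or $2^{\aleph_0}$ classes. Hence (b) implies that there are countably many classes of maximal flats.

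Under either hypothesis, Proposition 3.3 now gives $(I_1)$. Any flat is a union of parallels of a line $S$, at unbounded distances. By (i), $S\prec F$ for some $F\in\mathcal F$. By (ii), all parallels of $S$ lie in $N_D(F)$. Thus $X$ has isolated flats. ∎

## 4. Uniformity is automatic

This section uses no curvature hypothesis.

**Theorem 4.1.** *Let $(P_i)$ be a countable equivariant family of pairwise divergent subsets of $X$. Suppose every normed plane $\Pi$ satisfies $\Pi\prec P_i$ for some $i$. Let $Q_i$ be the union of the normed planes $\Pi\prec P_i$. Then $(Q_i)$ is locally finite, and there is $D$ with $Q_i\subset N_D(P_i)$ for all $i$.*

*Proof.* Let $\Phi$ be the space of maps $\varphi\colon\mathbb R^2\to X$ that are isometric for some norm satisfying $|v|\le\|v\|\le2|v|$. By John's theorem, every normed plane has such a parametrization. The space $\Phi$ is locally compact, and $\varphi\mapsto\varphi(0)$ is proper.

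Write $\varphi_v=\varphi(v+\cdot)$. Call a subset of $\Phi$ *invariant* if it is preserved by $\Gamma$ and by all these translations. Let $\lambda(\varphi)$ be the unique index $i$ with $\varphi(\mathbb R^2)\prec P_i$.

Call a family $(R_i)$ *controlled* if it is equivariant and locally finite, and $R_i\subset N_D(P_i)$ for some $D$ independent of $i$. Control is preserved by taking $r$-neighbourhoods and indexwise unions of two families. Every controlled family has a function $\kappa$ as in Lemma 2.1.

For a closed invariant set $K\subset\Phi$, put

$$Q_i(K)=\bigcup\{\varphi(\mathbb R^2):\varphi\in K,\ \lambda(\varphi)=i\}.$$

Call $K$ *tame* if this family is controlled. The empty set is tame. We must prove that $\Phi$ is tame.

**Neighbourhoods of tame sets.** Let $K_0$ be tame, with function $\kappa$, and put $\rho=\kappa(1)+2$. Let $W$ be the set of $\varphi\in\Phi$ for which some $\psi\in K_0$ satisfies

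$$\max_{|v|\le\rho}d(\varphi(v),\psi(v))<1.$$

Then $W$ is an open $\Gamma$-invariant neighbourhood of $K_0$.

If $\varphi_v\in W$, then $\varphi$ maps the $\rho$-disc about $v$ into some $N_1(Q_j(K_0))$. By the choice of $\rho$, the index $j$ is unique and locally constant in $v$. Hence:

$(*)$ If $\Omega\subset\{v:\varphi_v\in W\}$ is nonempty and connected, then $\varphi(\overline\Omega)\subset N_1(Q_j(K_0))$ for a single $j$.

When $\Omega=\mathbb R^2$, this index must be $\lambda(\varphi)$. So every closed invariant subset of $W$ is tame.

**A minimal counterexample.** Suppose $\Phi$ is not tame. Consider a chain of non-tame closed invariant sets. If its intersection were tame, with neighbourhood $W$ as above, then compactness modulo $\Gamma$ would put some member of the chain inside $W$. That member would be tame. So the intersection is not tame, and Zorn's lemma gives a minimal non-tame closed invariant set $K$.

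The set $K$ is covered by the countably many closed sets

$$K_{i,n}=\{\varphi\in K:\varphi(\mathbb R^2)\subset N_n(P_i)\}.$$

Let $U$ be the union of their interiors in $K$. It is invariant, and it is nonempty by Baire's theorem. By minimality, $K_0=K\setminus U$ is tame. Choose $W$ for $K_0$ as above, and put

$$R_i=\{\varphi(0):\varphi\in K\setminus W,\ \lambda(\varphi)=i\}.$$

For any closed ball $B$, the set $\{\varphi\in K\setminus W:\varphi(0)\in B\}$ is a compact subset of $U$. It is therefore covered by finitely many $K_{i,n}$. Together with cocompactness, this shows that $(R_i)$ is controlled.

The family $T_i=R_i\cup N_1(Q_i(K_0))$ is then controlled too. Choose $b\ge0$ with $\operatorname{diam}(T_i\cap T_j)\le b$ for all $i\ne j$.

Let $\varphi\in K$, $i=\lambda(\varphi)$ and $v\in\mathbb R^2$. We claim that $\varphi(v)\in N_{2b}(T_i)$. If $\varphi_v\notin W$, then $\varphi(v)\in R_i$. Otherwise, let $\Omega$ be the component of the open set $\{u:\varphi_u\in W\}$ containing $v$. By $(*)$, $\varphi(\overline\Omega)\subset T_j$ for some $j$. If $j=i$, the claim holds.

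If $j\ne i$, then $\Omega$ is bounded, because $P_i$ and $P_j$ diverge. For $u\in\partial\Omega$ we have $\varphi_u\notin W$, so $\varphi(\partial\Omega)\subset T_i\cap T_j$. Therefore

$$\operatorname{diam}\overline\Omega=\operatorname{diam}\partial\Omega\le b,$$

and the claim follows because $\varphi$ is 2-Lipschitz.

We have shown that $Q_i(K)\subset N_{2b}(T_i)$ for every $i$. So $K$ is tame, a contradiction. ∎

## 5. Relative hyperbolicity without angles

In this section $X$ has a convex bicombing $\sigma$. A *$\sigma$-line* is a unit speed line all of whose subsegments belong to $\sigma$. By (1), limits of $\sigma$-geodesics are $\sigma$-geodesics, and the distance between two linearly parametrized $\sigma$-geodesics is a convex function.

We use the following published results.

**Flat Strip Theorem** [DL2, Proposition 2.1]. Two $\sigma$-lines $c,c'$ with disjoint images and $\sup_td(c(t),c'(t))<\infty$ bound an isometrically embedded strip of a two-dimensional normed space.

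**Druţu–Osin–Sapir criterion** [DS, Theorems 1.11 and 5.1]. Let $H_1,\dots,H_m$ be finitely generated subgroups of $\Gamma$. Let the sets $Q_i$ be indexed by the cosets $gH_j$ and lie at uniformly bounded Hausdorff distance from the corresponding sets $gH_jo$. In an asymptotic cone of $X$, call the nonempty sets $\lim_\omega Q_{i_n}$ *pieces*. Then $\Gamma$ is hyperbolic relative to $H_1,\dots,H_m$ if and only if, in every asymptotic cone:

- the pieces are closed and geodesic;
- two pieces sharing two points have $\omega$-almost everywhere equal index sequences; and
- every nontrivial simple geodesic triangle lies in a piece.

When this holds, the $Q_i$ pairwise diverge, geodesics with endpoints in $Q_i$ stay uniformly close to $Q_i$, and every normed plane is uniformly close to some $Q_i$ [DS, §4 and Proposition 5.4].

Consider the following hypothesis.

**(H)** The family $(Q_i)$ is equivariant and locally finite, and its members are unbounded and pairwise divergent. There is $D$ such that every normed plane lies in some $N_D(Q_i)$.

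Under (H), let $\kappa$ be given by Lemma 2.1.

**Lemma 5.1.** *Assume* (H). *There is $w>0$ with the following property. If $c,c'$ are $\sigma$-lines with $\sup_t d(c(t),c'(t))<\infty$ and $d(c(0),\operatorname{im}c')\ge w$, then $c\subset N_w(Q_i)$ for some $i$.*

*Proof.* Put $\rho=\kappa(D+1)+2$. There is $\rho'\ge\rho$ such that, in each isometrically embedded normed disc of radius $\rho'$, the concentric disc of radius $\rho$ lies in some $N_{D+1}(Q_i)$. Otherwise, normalizing the norms as in Section 4 and recentring would contradict (H).

Put $w=2\rho'+D+1$. For each $s$, the function $t\mapsto d(c(t),c'(t+s))$ is bounded and convex, hence constant. So the two lines are at distance at least $w$ from each other, and they bound a normed strip.

The points of the strip at distance at least $\rho'$ from both edges form a connected set. The $\rho$-disc about each such point lies in some $N_{D+1}(Q_i)$, and $i$ is locally constant by the choice of $\rho$. Every point of the strip is within $\rho'$ of such a point. So the whole strip lies in one $N_w(Q_i)$. ∎

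**Proposition 5.2.** *Assume* (H), *and suppose that all $Q_i$ are $q$-quasiconvex. Then $\Gamma$ is hyperbolic relative to the stabilizers $\Gamma_i$ of a set of orbit representatives.*

We first prove three lemmas under these hypotheses. Put $M=w+q+1$. By (1),

$$d(\sigma_{xy}(t),Q_i)\le q+(1-t)\,d(x,Q_i)+t\,d(y,Q_i).\tag{5}$$

**Lemma 5.3.** *For every $r$ there is $L=L(r)\ge1$ such that every unit speed $\sigma$-geodesic $c\colon[-L,L]\to N_r(Q_i)$ satisfies $d(c(0),Q_i)<M$.*

*Proof.* Otherwise, recentring and local finiteness give a $\sigma$-line $c\subset N_r(Q_i)$ with $d(c(0),Q_i)\ge M$. Join points of $Q_i$ within $r+1$ of $c(-n)$ and $c(n)$ by $\sigma$-geodesics. These subconverge to a $\sigma$-line $c'\subset N_q(Q_i)$ with $d(c(t),c'(t))\le r+1$ for all $t$.

Now $d(c(0),\operatorname{im}c')\ge M-q>w$. By Lemma 5.1, $c\subset N_w(Q_j)$ for some $j$. Divergence forces $j=i$, contradicting $d(c(0),Q_i)\geq M$. ∎

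**Lemma 5.4.** *There are $\varepsilon_1,T_1>0$ with the following property. Suppose $p\in[x,y]$ is at distance at least $T\ge T_1$ from both ends, and $x,y\in N_{\varepsilon_1T}(Q_i)$. Then $d(p,Q_i)<M$.*

*Proof.* Put $L=L(M+q+1)$, $\varepsilon_1=1/(8L)$ and $T_1=2L$. Move $x$ and $y$ into $Q_i$ along paths $x_s,y_s$, $s\in[0,1]$, of length at most $2\varepsilon_1T$. Write $p=\sigma_{xy}(\tau)$ and put $p_s=\sigma_{x_sy_s}(\tau)$.

We have $d(p_1,Q_i)\le q$. So if $d(p,Q_i)\ge M$, there is $s$ with $d(p_s,Q_i)=M$. The point $p_s$ is at distance at least $T-4\varepsilon_1T\ge T/2\ge L$ from $x_s$ and $y_s$.

Apply (5) to $[p_s,x_s]$ and $[p_s,y_s]$. Every point of $[x_s,y_s]$ within $L$ of $p_s$ is then within $q+M+4\varepsilon_1L\le q+M+1$ of $Q_i$. This contradicts Lemma 5.3. ∎

Put $R=\kappa(M)+1$. Let $p\in[x,y]$ be at distance at least $R$ from both ends. Adapting the terminology of [Sis], call $p$ *deep* if the subsegment of radius $R$ about $p$ lies in some $N_M(Q_i)$, and *transient* otherwise. By the choice of $R$, the index $i$ is unique, and it is constant along any interval of deep points.

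The next lemma is a relative version of the continuity argument in [Ba, Lemma III.3.1]. The point it produces is again transient, so it can be iterated.

**Lemma 5.5.** *There are $\varepsilon,T_0,C>0$ with the following property. Suppose $p$ is a transient point of $[x,y]$ at distance at least $T\ge T_0$ from both ends, and $d(y,y')\le\varepsilon T$. Then $[x,y']$ has a transient point within $C$ of $p$.*

*Proof.* Recentring and Lemma 5.1 give $L'\ge R$ such that:

$(**)$ If unit speed $\sigma$-geodesics $c,c'\colon[-L',L']\to X$ satisfy $d(c(t),c'(t))\le w+1$ for all $t$, and $d(c(0),\operatorname{im}c')\ge w$, then $c([-R,R])\subset N_M(Q_i)$ for some $i$.

Put

$$\Lambda=\max\{L',\,R+L(M+w+1)\},\qquad\varepsilon=\frac1{2\Lambda},\qquad T_0=2(\Lambda+R+w),\qquad C=\Lambda+w.$$

Let $z\in[y,y']$, and suppose $p'\in[x,z]$ satisfies $d(p,p')\le w$. Parametrize $[x,y]$ and $[x,z]$ by unit speed geodesics $c,c'$ directed away from $x$, with $c(0)=p$ and $c'(0)=p'$. Both are defined on $[-\Lambda-R,\Lambda+R]$.

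Let $b=d(p,y)$ and $b'=d(p',z)$, so that $|b-b'|\le w+\varepsilon b$. For $0\le t\le\Lambda$ and $\tau=t/b$, inequality (1) gives

$$d(c(t),c'(t))\le d(c(t),c'(\tau b'))+\tau|b-b'|\le(1-\tau)w+\tau\varepsilon b+\tau(w+\varepsilon b)=w+2\varepsilon t.$$

The same calculation on the side towards $x$ gives the bound $w$. Thus

$$d(c(t),c'(t))\le w+1\qquad(|t|\le\Lambda).\tag{6}$$

As $z$ moves from $y$ to $y'$, the distance $d(p,[x,z])$ varies continuously, starting at $0$. It never equals $w$: otherwise, with $p'$ a nearest point, (6) and $(**)$ would make $p$ deep. So we may apply (6) with $z=y'$.

Suppose all points of $c'([-\Lambda,\Lambda])$ are deep. Then they lie in one $N_M(Q_i)$, so $c([-\Lambda,\Lambda])\subset N_{M+w+1}(Q_i)$ by (6). Lemma 5.3 gives $c([-R,R])\subset N_M(Q_i)$, contradicting the transience of $p$. Hence $c'([-\Lambda,\Lambda])$ contains a transient point, and that point is within $C$ of $p$. ∎

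*Proof of Proposition 5.2.* By Lemma 2.1, there are finitely many orbits of indices, and $Q_i$ is at finite Hausdorff distance from $\Gamma_io$. Quasiconvexity makes this orbit coarsely connected, so $\Gamma_i$ is finitely generated.

We check the Druţu–Osin–Sapir criterion in a cone $X_\omega$ with scaling factors $\lambda_n$. The pieces are closed, being ultralimits. They are geodesic by quasiconvexity.

*Intersections of pieces.* Suppose $x\ne y$ lie in $\lim_\omega Q_{i_n}$, while $x,y'$ lie in $\lim_\omega Q_{j_n}$. We claim that

$$d(y,y')<\tfrac13\varepsilon_1d(x,y)\quad\Longrightarrow\quad i_n=j_n\text{ for }\omega\text{-almost all }n.\tag{7}$$

Represent $x,y$ by sequences $x_n,y_n$, and apply Lemma 5.4 with $T=d(x_n,y_n)/3$. For almost all $n$, the middle third of $[x_n,y_n]$ lies in $N_M(Q_{i_n})\cap N_M(Q_{j_n})$ and has length greater than $\kappa(M)$. This proves (7). The case $y'=y$ is the required intersection property.

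*Limits of transient points separate.* Let $p_n\in[x_n,y_n]$ be transient, and suppose the limit $p$ is distinct from the limits $x$ and $y$. We claim that every path from $y$ to $x$ passes through $p$.

Otherwise some path stays at distance at least $\delta>0$ from $p$. Choose points $y=y^0,y^1,\dots,y^l=x$ on it, with consecutive distances less than $\varepsilon\delta/2$. Represent them by sequences $y_n^j$, with $y_n^0=y_n$ and $y_n^l=x_n$.

Apply Lemma 5.5 repeatedly with $T=\delta\lambda_n/2$. By induction on $j$, for almost all $n$ the segment $[x_n,y_n^j]$ has a transient point within $jC$ of $p_n$. This is absurd for $j=l$, where the segment is a single point.

*Simple closed curves.* Let $\Delta\subset X_\omega$ be a simple closed curve, and fix $x\in\Delta$. Let $y\in\Delta\setminus\{x\}$. No third point lies on every path from $x$ to $y$. Hence, for each small $\theta>0$ and almost all $n$, every point of $[x_n,y_n]$ at distance at least $\theta\lambda_n$ from both ends is deep.

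These points lie in $N_M(Q_{i_n})$, where $i_n$ is the index at the midpoint. Letting $\theta\to0$, we see that the closed set $\lim_\omega Q_{i_n}$ contains $x$ and $y$. By (7), this piece is unique and is a locally constant function of $y$. Since $\Delta\setminus\{x\}$ is connected, $\Delta$ lies in a single piece. ∎

*Proof of Theorem C.* The family of sets $gH_jo$, indexed by cosets, is countable and locally finite. Each $gH_jo$ is at finite Hausdorff distance from $gH_jg^{-1}o$. By Lemma 2.2(1), condition (2) is therefore equivalent to pairwise divergence.

If (1)–(3) hold, Theorem 4.1 gives (H), and Proposition 5.2 applies. The converse follows from the results of [DS] recalled above. ∎

*Proof of Corollary D.* Suppose $\Gamma$ is hyperbolic relative to virtually abelian subgroups $H_j$ of rank at least two, and take the family $gH_jo$. It has the required properties by Theorem C and the Flat Torus Theorem of [DL2, Theorem 1.2]. The latter says that every subgroup $\mathbb Z^n\le\Gamma$ acts by translations on an isometrically embedded $n$-dimensional normed space.

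Conversely, let $(P_i)$ be a family as in the statement, with $P_i$ at finite Hausdorff distance from a normed space $V_i$. Let $(Q_i)$ be given by Theorem 4.1. Since $V_i$ is a union of normed planes, $V_i\subset Q_i\prec V_i$. So (H) holds.

By Lemma 2.1, $\Gamma_io$ is at finite Hausdorff distance from $V_i$, which is finite-dimensional by properness. Thus $\Gamma_i$ is finitely generated and quasi-isometric to a Euclidean space. Such a group is virtually abelian, here of rank $\dim V_i\ge2$.

It remains to prove quasiconvexity. Let $A\le\Gamma_i$ be abelian of finite index, with finite generating set $T$. If $z\in Z(T)$, then $zAo=Azo$ is at finite Hausdorff distance from $Ao$. Divergence forces $zi=i$, so $Z(T)\le\Gamma_i$.

For large $r$, the set $\{x:d(x,tx)\le r\text{ for all }t\in T\}$ contains $Ao$. It is $\sigma$-convex by (1). By Lemma 2.2(2), it lies in a finite neighbourhood of $Z(T)o\subset\Gamma_io$. It is therefore at finite Hausdorff distance from $Q_i$, and so $Q_i$ is quasiconvex by (1). There are finitely many orbits, so the constant is uniform and Proposition 5.2 applies. ∎

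## 6. Proof of Theorem B

Now $X$ is CAT(0) again. For $Q\subset X$, write $\partial Q$ for its set of limit points in $\partial X$.

**Lemma 6.1.** *Assume* (H). *If a ray $c$ ends at a non-isolated point of $\partial_TX$, then $c\prec Q_i$ for some $i$.*

*Proof.* By Lemma 2.5 with $k=0$ and Lemma 5.1, every line obtained by recentring $c$ at times tending to infinity lies in some $N_w(Q_i)$. Put $\rho=\kappa(w+1)+2$. For all large $t$, the segment $c([t-\rho,t+\rho])$ therefore lies in some $N_{w+1}(Q_i)$. By the choice of $\rho$, the index is locally constant in $t$. ∎

**(1) implies (2).** For each nontrivial component $C$, let $Q_C$ be the union of the 2-flats whose boundary lies in $C$. Every 2-flat lies in one of these sets.

We first show that $\partial Q_C\subset C$. Let $m_n\in Q_C$ converge to $\mu\in\partial X$. Each $m_n$ lies on a line with both ends in $C$, and one of these ends $z_n$ satisfies $\angle_{m_n}(o,z_n)\ge\pi/2$. Since $C$ is closed, the $z_n$ subconverge to a point of $C$. By Lemma 2.3, $\mu\in C$.

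It follows that the sets $Q_C$ pairwise diverge. By Theorem 4.1 they form a locally finite family, so the nonempty ones satisfy (H). By Lemma 6.1, a ray $c$ ending in $C$ satisfies $c\prec Q_{C'}$ for some $C'$. Since $\partial Q_{C'}\subset C'$, we have $C'=C$. Thus

$$c\prec Q_C\ \text{ for every ray }c\text{ ending in }C,\qquad\text{and}\qquad\partial Q_C=C.\tag{8}$$

By Lemma 2.1, there are finitely many orbits of nontrivial components, and $C$ is the limit set of its stabilizer $\Gamma_C$.

We prove that $Q_C$ is quasiconvex by a Dirichlet domain argument, like the one in [Sw] for negatively curved spaces. Suppose that $x_n,y_n\in Q_C$ and $m_n\in[x_n,y_n]$ satisfy $d(m_n,Q_C)\to\infty$. After translating by $\Gamma_C$, we may assume

$$d(o,m_n)\le d(m_n,Q_C)+b$$

for a constant $b$. Pass to a subsequence with $m_n\to\mu\in\partial X$. The ray $c$ from $o$ to $\mu$ then satisfies $d(c(t),Q_C)\ge t-b$.

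After exchanging $x_n$ and $y_n$ if necessary, $\angle_{m_n}(o,y_n)\ge\pi/2$. By Lemma 2.3, the $y_n$ subconverge to a point of $\partial Q_C=C$ within $\pi/2$ of $\mu$. So $\mu\in C$, contradicting (8).

There are finitely many orbits, so the $Q_C$ are uniformly quasiconvex. Proposition 5.2 now gives (2) and the remaining assertions of the theorem.

**(2) implies (1).** Let $(Q_i)$ be the family of orbits of peripheral cosets. By the results of [DS] recalled in Section 5, it satisfies (H) and its members are quasiconvex. Hence any ray ending in $\partial Q_i$ lies in a finite neighbourhood of $Q_i$. The countably many closed sets $\partial Q_i$ are therefore pairwise disjoint. By Lemma 6.1, they cover all nontrivial components.

Tits paths are continuous in the cone topology. By Sierpiński's theorem, a compact interval has no nontrivial countable partition into closed sets. So each nontrivial component, being path connected, lies in a single $\partial Q_i$. Since $\partial Q_i$ is connected in $\partial_TX$, the component equals $\partial Q_i$. This proves (1). ∎
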